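\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Equilibrium bounds for the Eshelby ensemble cooled through the glass transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The heat capacity of the irreversible Eshelby ensemble at a constant cooling rate is treated analytically, with its full lifetime distribution. It is proved to be bounded from above and from below by one function calculated from equilibrium data, a result which holds for any monotonic relaxation function and for a wide class of dependences on the fictive temperature. For an exponential temperature dependence, the bounds are sharpened to a closed formula with an explicit error, which brackets the constants in the kinetic criteria of the glass transition.
\end{abstract}

\maketitle

A liquid cooled at the rate $q=-\dot T$ freezes at a temperature $T_g(q)$, where its structural relaxation time $\tau$ has grown too long to follow. The structure is then described by a fictive temperature $T_f$ \cite{tool,nara,moyn,kahr,hodge}. The excess heat capacity, normalized to its equilibrium value, is $c=dT_f/dT$, and $T_g$ is defined by $c=1/2$.

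The difficulty in predicting $c$ is that $\tau$ depends on both $T$ and $T_f$, while equilibrium measurements supply only $\tau_{eq}(T)=\tau(T,T)$. The usual answer is to postulate a law $\tau(T,T_f)$, fit its parameters and integrate numerically \cite{hodge,bagchi,rykner}. The analytical alternatives are the solution of the linear problem \cite{volk}, the shift of the whole curve with $\ln q$ \cite{moyn}, and kinetic criteria such as $q\tau={\rm const}$ or $\dot\tau\approx1$ \cite{ritland,cooper,schawe,tropin}. In the nonlinear case, the constants in these criteria are fitted, computed case by case, or set to order one, also in the most recent work \cite{bagchi2,peredo}.

The irreversible Eshelby mechanism \cite{asyth} offers a physical picture of the relaxation. The liquid consists of domains with a five-dimensional elastic shear misfit of energy $e^2k_BT$. Their normalized distribution $p(e)$ and their lifetimes $\tau_e$ are
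\begin{equation}\label{pe}
p(e)\propto e^4\exp(-e^2),\quad \frac{\tau_e}{\tau}=\sigma_e=4\sqrt2\exp(-e^2/2),
\end{equation}
where $1/\tau$ is the average decay rate ($1/\tau_c$ in ref. \cite{asyth}).

Buchenau \cite{buch} applied this picture to the cooling data of Hensel and Schick \cite{hensel}. He integrated Tool's equation
\begin{equation}\label{tool}
\dot T_f=(T-T_f)/\tau
\end{equation}
numerically, with a mixture of two Vogel-Fulcher barriers
\begin{equation}\label{law}
\ln\frac{\tau}{\tau_0}=\frac{bBT_f}{T(T_f-T_{VF})}+\frac{(1-b)B}{T-T_{VF}}
\end{equation}
and the fitted value $b=2/3$. He found $\dot\tau=1.54$ at $T_g$ for five glass formers, and reported this number to be independent of $b$. Eq. (\ref{tool}), however, has lost the lifetime distribution: its loss peak lies at $\omega\tau=1$, that of the ensemble at $\omega\tau=0.533$ \cite{buch}. A sequel \cite{buch2} restored the distribution by a folding procedure, which left $T_g$ unchanged.

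The present paper asks what the equilibrium data alone imply for the cooling curve. The answer is a two-sided inequality without adjustable parameters, which is not restricted to the Eshelby ensemble.

The first step is the equation of motion of the ensemble. Following ref. \cite{buch}, all domains share the factor $\tau(T,T_f)$, and a domain which rearranges is equilibrated at the current temperature. The small change of the unit $k_BT$ of the misfit energy is neglected, so $p(e)$ is stationary.

Let $T_e$ be the mean temperature at which the domains with misfit $e$ last rearranged. These domains decay at the rate $p(e)/\tau_e$ and are replaced at the same rate by domains carrying $T$. Therefore
\begin{equation}
\dot T_e=(T-T_e)/\tau_e,\qquad T_f=\int p(e)T_e\,de.
\end{equation}
In Narayanaswamy's material time \cite{nara}, $d\xi=dt/\tau$, this integrates to
\begin{equation}\label{mem}
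T_f(\xi)=\langle T(\xi-s)\rangle .
\end{equation}
The brackets average over the age $s>0$ of a domain. The probability of an age larger than $s$ is the equilibrium relaxation function $M(s)=\int p(e)\exp(-s/\sigma_e)\,de$.

Eq. (\ref{mem}) has the form of the standard phenomenology \cite{nara,moyn,kahr}. From here on, $M$ may be any function which decreases from one to zero with finite $\langle s\rangle$ and $\langle|\ln s|\rangle$, for instance a Kohlrausch function. The only assumption on $\tau$ concerns the slopes
\begin{equation}\label{slopes}
\theta_1=-\frac{\partial\ln\tau}{\partial T},\qquad \theta_2=-\frac{\partial\ln\tau}{\partial T_f}.
\end{equation}
{\it They are continuous, non-negative, not both zero, and do not increase with $T$ or $T_f$.}

Eq. (\ref{law}) has this property for all $0\le b\le1$, because its terms are products of positive, non-increasing, convex functions of one temperature each. So do the Narayanaswamy law, the nonlinear Adam-Gibbs law \cite{hodge}, and $\tau=\tau_{eq}(T)^x\tau_{eq}(T_f)^{1-x}$ with $0\le x\le1$ and convex $\ln\tau_{eq}$ \cite{rykner}. With $\theta(T)=-d\ln\tau_{eq}/dT$, the assumption implies for $T\le T_f$
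\begin{equation}\label{order}
\begin{split}
\tau_{eq}(T_f)&\le\tau\le\tau_{eq}(T),\\
\theta(T_f)&\le\theta_1+\theta_2\le\theta(T).
\end{split}
\end{equation}

From the equilibrium quantities $M$ and $\tau_{eq}$, one defines
\begin{equation}\label{c0}
c_0(T,q)=\frac{\langle\tau_{eq}(T_s)\rangle}{\tau_{eq}(T)},\qquad
\int_T^{T_s}\frac{dT'}{\tau_{eq}(T')}=qs.
\end{equation}
This is the cooling curve of linear response, in which the structure does not influence $\tau$.

The main result concerns a ramp begun in the remote past. {\it For every solution of eq. (\ref{mem}), $c$ decreases monotonically on cooling, and at every temperature}
\begin{equation}\label{main}
c_0(T,q)\;\le\;c\;\le\;c_0(T_f,cq).
\end{equation}
Thus the same equilibrium function bounds $c$ on both sides. It is evaluated once at the phonon temperature and its cooling rate, and once at the fictive temperature and its cooling rate $cq=-\dot T_f$.

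For the proof, note that $T$ falls with $\xi$. By eq. (\ref{mem}), $T_f$ falls as well and exceeds $T$, so $\tau$ grows. Since $dT/d\xi=-q\tau$, differentiation of eq. (\ref{mem}) gives
\begin{equation}\label{cR}
c=\left\langle\frac1R\right\rangle,\qquad R(s)=\frac{\tau(\xi)}{\tau(\xi-s)}\ge1,
\end{equation}
and hence $0<c\le1$. Furthermore,
\begin{equation}\label{dottau}
\dot\tau=\frac{d\ln\tau}{d\xi}=q\theta_1\tau(\xi)+q\theta_2\langle\tau(\xi-s)\rangle .
\end{equation}
On the right side, both times increase with $\xi$ and neither slope decreases. Therefore $\ln\tau$ is strictly convex in $\xi$. Then each $R(s)$ increases with $\xi$, and $c$ decreases.

Now keep $\xi$ fixed and mark the values at the earlier time $\xi-s$ by a tilde. As $s$ increases, $0\le d\tilde T_f\le d\tilde T$ and $d\ln R=\tilde\theta_1d\tilde T+\tilde\theta_2d\tilde T_f$. Eq. (\ref{order}) gives $\theta(\tilde T_f)d\tilde T_f\le d\ln R\le\theta(\tilde T)d\tilde T$, which integrates to
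\begin{equation}\label{Rb}
\frac{\tau_{eq}(\tilde T)}{\tau_{eq}(T)}\le\frac1R\le\frac{\tau_{eq}(\tilde T_f)}{\tau_{eq}(T_f)}.
\end{equation}
From eq. (\ref{order}) and $\tilde c\ge c$, one also has
\begin{equation}\label{speed}
\begin{split}
d\tilde T/ds&=q\tilde\tau\le q\tau_{eq}(\tilde T),\\
d\tilde T_f/ds&=\tilde cq\tilde\tau\ge cq\tau_{eq}(\tilde T_f).
\end{split}
\end{equation}
Separating the variables and comparing with eq. (\ref{c0}), one finds $\tilde T\le T_s(T,q)$ and $\tilde T_f\ge T_s(T_f,cq)$. Since $\tau_{eq}$ is a decreasing function, insertion into eq. (\ref{Rb}) and averaging over $s$ proves eq. (\ref{main}).

The proof carries over to two more general situations. If the ramp starts from equilibrium at $\xi=0$, ages $s>\xi$ drop out of eq. (\ref{cR}). The lower bound then loses at most $M(\xi)$. The upper one holds with the additional term $M(\Delta\xi)$ for any $\Delta\xi<\xi$, if the $c$ in its argument is replaced by the minimum of $c$ over the last interval $\Delta\xi$.

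Secondly, there may be several processes with fixed weights, each with its own $M$, its own material time and its own law $\tau(T,T_f)$ of the assumed kind. Here $T_f$, $c$ and $c_0$ are the weighted means, and eqs. (\ref{Rb}) and (\ref{speed}) apply to each process. Monotonicity is no longer guaranteed, but eq. (\ref{main}) holds with the smallest value of $c$ reached so far in the argument of the upper bound.

At the midpoint of a monotonic curve, the result takes a simple form. Let $T_0(q)$ be the temperature where $c_0=1/2$. Since $c_0$ increases with $T$,
\begin{equation}\label{mid}
T_g(q)\le T_0(q),\qquad T_f(T_g)\ge T_0(q/2).
\end{equation}

All quantities in eqs. (\ref{main}) and (\ref{mid}) are measurable. Modulated calorimetry supplies $c_0$, and a single cooling scan supplies $c$ and its integral $T_f$. A violation would exclude all laws of the assumed kind at once. This provides a fit-free test for a decoupling of the vitrification from the measured equilibrium relaxation, such as the one reported for a metallic glass \cite{monnier}.

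One can say more if the slopes are treated as constant within the transition range \cite{tool,kahr}:
\begin{equation}\label{lin}
\theta_1=x\theta,\qquad\theta_2=(1-x)\theta,\qquad0<x\le1.
\end{equation}
For eq. (\ref{law}) this is an approximation, because $\theta$ changes by about six percent when $\ln\tau$ changes by one. The nonlinearity parameter is $x=1-bT_{VF}/T$. At $\tau_{eq}=100$ s, the parameters of ref. \cite{buch} give $x=0.41$ to $0.43$ and $\theta=0.65$ to $0.75$ K$^{-1}$ for the two polymers and the ionic glass former CKN. For the two silicates, $x=0.56$ to $0.57$ and $\theta=0.12$ to $0.14$ K$^{-1}$.

With eq. (\ref{lin}), there is exactly one cooling curve, and it is the limit of an explicit sequence of alternating upper and lower bounds (see Supplemental Material). To describe it, define
\begin{equation}
\begin{split}
u&=\ln[q\theta\tau_{eq}(T)],\quad v=\ln[q\theta\tau_{eq}(T_f)],\\
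\rho&=q\theta\tau,\quad\kappa=x+(1-x)c,
\end{split}
\end{equation}
so that $\ln\rho=xu+(1-x)v$, $du/d\xi=\rho$ and $\dot\tau=\kappa\rho$. The spectrum enters through
\begin{equation}
F(\lambda)=\left\langle\frac1{1+\lambda s}\right\rangle,\quad W(\lambda)=\langle\ln(1+\lambda s)\rangle .
\end{equation}
In particular, $c_0(T,q)=F(\exp u)$.

$F$ is a positive average of the measured real part $c'(\omega\tau)=\langle\cos\omega\tau s\rangle$ of the normalized dynamic heat capacity:
\begin{equation}
F(\lambda)=\frac2\pi\int_0^\infty dk\,c'(k\lambda)\int_0^\infty\frac{t\exp(-kt)}{1+t^2}\,dt,
\end{equation}
as one verifies by integrating over $k$ first.

Eq. (\ref{dottau}) now gives $dR/ds=\rho\tilde\kappa$ with $\kappa\le\tilde\kappa\le1$. Therefore
\begin{equation}\label{simple}
1+\dot\tau s\le R\le1+\rho s,\qquad F(\rho)\le c\le F(\dot\tau).
\end{equation}
The upper bound on $c$ is close to an equality. As proved in the Supplemental Material, {\it for every relaxation function}
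\begin{equation}\label{master}
0\le F(\dot\tau)-c\le\delta(c)=\frac{(1-x)c}{2\kappa}\,\frac{1-\sqrt c}{1+\sqrt c}.
\end{equation}
For $x\ge0.43$, $\delta$ stays below $0.042$ over the whole transition. So the criterion ``$\dot\tau$ is constant at $T_g$'' is one point of a general relation $c\approx F(\dot\tau)$, and its constant is set by the equilibrium spectrum.

This also shows how tight eq. (\ref{main}) is. The lower bound is attained for $\theta_2=0$. The upper bound becomes $F(\dot\tau)$ for $x\to0$, where it exceeds the true midpoint value by less than $0.086$.

To return to the temperature axis, one writes eq. (\ref{mem}) as $u-v=\rho\langle\int_0^sds'/R(s')\rangle$. By eq. (\ref{simple}), this lies between $W(\rho)$ and $W(\dot\tau)/\kappa$. For a given level $c$, define $\lambda_\pm$ by $F(\lambda_+)=c$ and $F(\lambda_-)=c+\delta(c)$. Eq. (\ref{master}) says $\lambda_-\le\dot\tau\le\lambda_+$, and $u=\ln\rho+(1-x)(u-v)$ gives
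\begin{equation}\label{curve}
\begin{split}
u&\ge\ln(\lambda_-/\kappa)+(1-x)W(\lambda_-/\kappa),\\
u&\le\ln(\lambda_+/\kappa)+(1-x)W(\lambda_+)/\kappa .
\end{split}
\end{equation}
The entire cooling curve is thus enclosed between two explicit curves, with no nonlinear equation of motion left to integrate.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$x$ & $\dot\tau$ at $T_g$ & $u$ at $T_g$ & $q\theta/\omega$\\
\hline
1 & 1.00 & 0.00 & 1.9\\
0.57 & 0.88 to 1.00 & 0.51 to 0.72 & 3.1 to 3.9\\
0.43 & 0.83 to 1.00 & 0.69 to 1.03 & 3.7 to 5.3\\
any & 0.62 to 1.00 & 0.00 to 2.44 & 1.9 to 22\\
\hline
\end{tabular}
\caption{Bounds from eqs. (\ref{master}) and (\ref{curve}) for the Eshelby ensemble (evaluation see Supplemental Material). Here $\omega=0.533/\tau_{eq}(T_g)$ is the frequency whose equilibrium loss peak lies at $T_g(q)$.}
\end{table}

Table I evaluates the bounds for the Eshelby spectrum. They fix $T_g$ to about $\pm0.3$ K in polystyrene and $\pm0.9$ K in the silicates. The last column bounds the ratio between cooling rate and modulation frequency studied by Hensel and Schick \cite{hensel}.

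The lifetime distribution does shift $T_g$. Eq. (\ref{tool}) implies $u-v=\rho/2$ at the midpoint, so $\dot\tau=1.54$ corresponds to $u=1.38$ for $x=0.43$ and to $u=1.10$ for $x=0.57$. Both lie outside the intervals of Table I. The ensemble freezes 0.5 to 1.1 K higher than calculated in ref. \cite{buch} for polystyrene, and 3 to 5 K higher for the silicates. The shift has the wrong sign to explain the polystyrene point which was found there 2 K below the calculated curve.

The number 1.54 belongs to the single exponential $M(s)=\exp(-s)$. In that case $F(\lambda)=f(1/\lambda)$ with $f(z)=z\exp(z)E_1(z)$, where $E_1$ is the exponential integral, and $F=1/2$ at $\lambda=1.639$. For every $x$ in eq. (\ref{lin}), Tool's equation obeys
\begin{equation}\label{toolb}
1.34<\dot\tau(T_g)<1.64
\end{equation}
(the lower bound is derived in the Supplemental Material). This accounts for the weak dependence on $b$ found numerically.

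The independence of $b$ is not exact, however. For $b=0$ in the full Vogel-Fulcher law, $dR/ds=q\tau\theta(\tilde T)\le\dot\tau$. Then $c\ge F(\dot\tau)$, and $\dot\tau(T_g)\ge1.639$.

A second consequence of eq. (\ref{simple}) concerns the fictive temperature $T_{f\infty}$ which remains frozen in the glass. It defines the constant $C=q\theta\tau_{eq}(T_{f\infty})$ of the classical cooling rate relation \cite{ritland,schawe}. With the increasing function $h(c)=c/[x+(1-x)c]$ and the unit step function $H$, let
\begin{equation}
I=\int_0^\infty\left[h(F(\lambda))-H(1-\lambda)\right]\frac{d\lambda}{\lambda}.
\end{equation}
{\it Then, for every relaxation function,}
\begin{equation}\label{fkr}
\ln\frac1x-\langle\ln s\rangle\le I\le\ln C\le I+\frac{\ln(1/x)}{1-x}-1 .
\end{equation}

Indeed, $dv=h(c)\,d\ln\rho$ along the ramp, and $v-\ln\rho$ vanishes for $\rho\to0$. Inserting $c\ge F(\rho)$ gives $\ln C\ge I$. For the upper bound, write $d\ln\rho=d\ln\dot\tau-d\ln\kappa$. Since $\dot\tau$ increases and $c\le F(\dot\tau)$, the first part contributes at most $I$. Since $\kappa$ falls from 1 to $x$, the second contributes exactly
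\begin{equation}
\int_x^1\frac{\kappa-x}{(1-x)\kappa^2}\,d\kappa=\frac{\ln(1/x)}{1-x}-1 .
\end{equation}
Finally, $h$ is concave and maps $1/(1+y)$ to $1/(1+xy)$. Jensen's inequality gives $h(F(\lambda))\ge F(x\lambda)$, and integration yields the first inequality.

For $x\to1$ all members of eq. (\ref{fkr}) coincide. For polystyrene, the interval for $\ln C$ has the width 0.48, or $\pm0.4$ K in $T_{f\infty}$. The Eshelby spectrum has $\langle\ln s\rangle=\ln(4\sqrt2)-5/4-\gamma$, with Euler's constant $\gamma$, so $C>1.09/x$.

In summary, the equilibrium response bounds the heat capacity on cooling from both sides, without knowledge of the nonlinearity. For constant slopes, it determines the cooling curve and the frozen fictive temperature within explicit limits for each $x$. These are properties of the relaxation equations; the measured curves have not been reanalyzed here. Heating scans, and barriers which depend on the fictive temperature of the individual domain, are not covered.

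\bigskip
\centerline{\bf Supplemental Material}
\medskip

{\it Proof of eq. (\ref{master}).} Differentiating eq. (\ref{cR}) gives
\begin{equation}
-\frac{dc}{d\xi}=\left\langle\frac{\dot\tau(\xi)-\dot\tau(\xi-s)}{R}\right\rangle .
\end{equation}
Here $\dot\tau(\xi-s)=\tilde\kappa\rho/R\ge\dot\tau(\xi)/R$. Using $\langle R^{-2}\rangle\ge c^2$, one finds a limit for the steepness of the transition,
\begin{equation}
-\frac{dc}{d\ln\tau}\le\langle R^{-1}-R^{-2}\rangle\le c(1-c).
\end{equation}

Going back in time, the ratio $c/(1-c)$ therefore grows at most by the factor $R$. With $n=R-1$, this means $\tilde c\le c(1+n)/(1+cn)$, or $\tilde\kappa\le(\kappa+cn)/(1+cn)$. Integration of $\rho\,ds=dn/\tilde\kappa$ yields
\begin{equation}\label{log}
\rho s\ge n+\frac{1-\kappa}{c}\ln(1+m),\qquad m=\frac{cn}{\kappa}.
\end{equation}
Since $\ln(1+m)\ge2m/(2+m)$, one has $\dot\tau s\ge n(2+cn)/(2+m)$. Consequently
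\begin{equation}
\frac1{1+\dot\tau s}-\frac1R\le\frac{c(1-\kappa)n^2/\kappa}{(1+n)(2+m+2n+cn^2)} .
\end{equation}
Because $m\ge cn$, the denominator is at least
\begin{equation}
\begin{split}
(1+n)^2(2+cn)&\ge n^2(2+2c+cn+4/n)\\
&\ge2n^2(1+\sqrt c)^2 .
\end{split}
\end{equation}
With $1-\kappa=(1-x)(1-c)$, the difference is at most $\delta(c)$ for each $s$. The average over $s$ is eq. (\ref{master}).

{\it Proof of eq. (\ref{toolb}).} The upper bound follows from eq. (\ref{simple}). For the lower one, set $c=1/2$ in eq. (\ref{log}) and multiply by $2\kappa=1+x$. Using $(1+x)\ln[1+n/(1+x)]\ge\ln(1+n)$ and $n\ge\ln(1+n)$, one gets
\begin{equation}
2\dot\tau s\ge R-1+\ln R .
\end{equation}
For $M(s)=\exp(-s)$ and $z=1/(2\dot\tau)$, the probability $P(R>r)$ is thus at most $r^{-z}\exp[-z(r-1)]$. Hence
\begin{equation}
\frac12=1-c=\int_1^\infty P(R>r)\frac{dr}{r^2}\le\exp(z)E_{z+2}(z),
\end{equation}
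where $E_\nu(z)=\int_1^\infty r^{-\nu}\exp(-zr)\,dr$. The right side decreases with $z$. It is 0.5006 at $z=0.37$ and 0.4950 at $z=0.38$, and passes through $1/2$ at $z=0.371$. So $\dot\tau>1.34$.

{\it Existence and uniqueness for eq. (\ref{lin}).} Along a solution, $1/\rho$ falls with $\xi$ at the rate $\kappa\ge x$. Thus $\rho$ runs from zero to infinity and can serve as the variable. For a trial function $0\le a(\rho)\le1$, define $R(s)$ and a new function ${\cal K}a$ by
\begin{equation}
\begin{split}
\rho s&=S(R)=\int_1^R\frac{dr}{x+(1-x)a(\rho/r)},\\
({\cal K}a)(\rho)&=\langle1/R\rangle .
\end{split}
\end{equation}
Every cooling curve $c(\rho)$ is a fixed point of ${\cal K}$.

Conversely, given a fixed point, solve $d\rho/d\xi=\kappa\rho^2$ and $du/d\xi=\rho$, and put $v=\langle u(\xi-s)\rangle$. Then $dv=c\,du$, so $\ln\rho-xu-(1-x)v$ is constant. It vanishes for one choice of the integration constant of $u$, which gives a solution.

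A larger $a$ gives a larger $R$ and a smaller ${\cal K}a$. Start from $a_0=1$, so that $a_1={\cal K}a_0=F$. The even iterates then decrease to a limit $a_+$, and the odd ones increase to a limit $a_-\le a_+$. Every fixed point lies between them, and ${\cal K}a_\pm=a_\mp$ by dominated convergence.

It remains to show $a_+=a_-$. Let $D(\rho)$ be the supremum of $a_+-a_-$ up to $\rho$, and let $S_\pm$, $R_\pm$ belong to $a_\pm$. Since $dS/dR\ge1$ and $S_+(R_+)=S_-(R_-)=\rho s$,
\begin{equation}\label{contr}
\begin{split}
0\le\frac1{R_-}-\frac1{R_+}&\le R_+-R_-\\
&\le S_-(R_-)-S_+(R_-)\le\frac{\rho sD}{x^2}.
\end{split}
\end{equation}
The last step uses $R_--1\le\rho s$ and the fact that the two integrands differ by at most $D/x^2$. Averaging gives $D\le\rho\langle s\rangle D/x^2$, so $D=0$ for small $\rho$.

If $D(\rho_1)=0$ and $\rho\le(1+x^2/2)\rho_1$, the integrands differ only for $r<1+x^2/2$. The last member of eq. (\ref{contr}) can then be replaced by $D/2$, so again $D=0$. Repetition covers all $\rho$, and the iterates converge to the only fixed point.

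{\it Numbers in Table I.} For the Eshelby spectrum, $F(\lambda)$ and $W(\lambda)$ are the averages over $p(e)$ of $f(z)$ and $f(z)/z$, with $z=1/(\lambda\sigma_e)$. They were evaluated by hand from tabulated values of $E_1$ with the three-point Gauss-Laguerre rule. Its nodes are $e^2=1.220$, $3.809$, $8.471$, and its weights are $0.5496$, $0.4260$, $0.0244$.

For $\lambda=1$, the three values of $f$ are $0.3812$, $0.6291$ and $0.9290$. This gives $F(1)=0.500$ and $W(1)=0.87$. In the same way, $F(0.88)=0.523$, $F(0.83)=0.534$ and $F(0.62)=0.587$. Neighboring values of $W$ follow from $dW/d\ln\lambda=1-F$.

The remainder of the rule is $0.328$ times a sixth derivative with respect to $e^2$. The sixth derivatives of $1/(1+y)$ and $\ln(1+y)$ with respect to $\ln y$ are smaller than $1/2$ in magnitude, so the remainder is below $0.328/2^7<0.003$. This limits the error of the entries for $\dot\tau$ and $u$ to about 0.03.

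\begin{thebibliography}{99}
\bibitem{tool} A. Q. Tool, J. Am. Ceram. Soc. {\bf 29}, 240 (1946)
\bibitem{nara} O. S. Narayanaswamy, J. Am. Ceram. Soc. {\bf 54}, 491 (1971)
\bibitem{moyn} C. T. Moynihan, A. J. Easteal, M. A. DeBolt, and J. Tucker, J. Am. Ceram. Soc. {\bf 59}, 12 (1976)
\bibitem{kahr} A. J. Kovacs, J. J. Aklonis, J. M. Hutchinson, and A. R. Ramos, J. Polym. Sci. Polym. Phys. Ed. {\bf 17}, 1097 (1979)
\bibitem{hodge} I. M. Hodge, J. Non-Cryst. Solids {\bf 169}, 211 (1994)
\bibitem{bagchi} B. Bagchi, arXiv:2512.12759
\bibitem{rykner} A. Rykner, F. Ladieu, and M. H\'enot, J. Chem. Phys. {\bf 165}, 124514 (2026)
\bibitem{volk} M. V. Volkenstein and O. B. Ptitsyn, Zh. Tekh. Fiz. {\bf 26}, 2204 (1956)
\bibitem{ritland} G. M. Bartenev, Dokl. Akad. Nauk SSSR {\bf 76}, 227 (1951); H. N. Ritland, J. Am. Ceram. Soc. {\bf 37}, 370 (1954)
\bibitem{cooper} A. R. Cooper and P. K. Gupta, Phys. Chem. Glasses {\bf 23}, 44 (1982)
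\bibitem{schawe} J. E. K. Schawe, J. Chem. Phys. {\bf 141}, 184905 (2014)
\bibitem{tropin} T. V. Tropin, J. W. P. Schmelzer, and V. L. Aksenov, Phys. Usp. {\bf 59}, 42 (2016)
\bibitem{bagchi2} B. Bagchi, arXiv:2609.07396
\bibitem{peredo} R. Peredo-Ortiz, M. Medina-Noyola, and L. F. Elizondo-Aguilera, arXiv:2611.00382
\bibitem{asyth} U. Buchenau, J. Chem. Phys. {\bf 148}, 064502 (2018)
\bibitem{buch} U. Buchenau, {\it Eshelby ensemble of highly viscous flow out of equilibrium}, arXiv:1902.02746
\bibitem{hensel} A. Hensel and C. Schick, J. Non-Cryst. Solids {\bf 235-237}, 510 (1998)
\bibitem{buch2} U. Buchenau, {\it Irreversible Eshelby description of aging in glasses}, arXiv:1904.12282
\bibitem{monnier} X. Monnier, D. Cangialosi, B. Ruta, R. Busch, and I. Gallino, Sci. Adv. {\bf 6}, eaay1454 (2020)
\end{thebibliography}
\end{document}
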